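# A short, self-contained proof that the ferromagnetic Potts model is #BIS-hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldberg and Jerrum proved that, for $q>2$ and $\gamma>0$, approximating the random-cluster (ferromagnetic Potts) partition function is at least as hard as approximately counting independent sets in bipartite graphs. We give a short proof of their theorem in full generality, including non-integer $q$. It uses no theorem about random graphs, no stochastic domination and no earlier hardness result.

## 1. Introduction

Fix real numbers $q>2$ and $\gamma>0$. For a graph $G$ with edge weights $w_e\ge 0$, possibly with parallel edges, let
$$
Z(G)=\sum_{A\subseteq E(G)}q^{\kappa(A)}w_A,\qquad w_A=\prod_{e\in A}w_e,
$$
where $\kappa(A)$ is the number of components of $(V(G),A)$. The problem $\mathrm{Tutte}(q,\gamma)$ asks for $Z(G)$ when every weight equals $\gamma$. For integer $q$ this is the partition function of the ferromagnetic $q$-state Potts model. The problem #BIS asks for the number $i(B)$ of independent sets of a bipartite graph $B$.

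An *$\varepsilon$-estimate* of $z>0$ is a rational number in $[e^{-\varepsilon}z,e^{\varepsilon}z]$. An *AP-reduction* [3] from #BIS to $\mathrm{Tutte}(q,\gamma)$ is an algorithm that takes $B$ and $\varepsilon\in(0,1)$, runs in time $\mathrm{poly}(|B|,1/\varepsilon)$, and outputs an $\varepsilon$-estimate of $i(B)$ with probability at least $3/4$. It may call an oracle that returns a $\delta$-estimate for $\mathrm{Tutte}(q,\gamma)$ with probability at least $3/4$, where $1/\delta\le\mathrm{poly}(|B|,1/\varepsilon)$.

**Theorem.** *For all real $q>2$ and $\gamma>0$, we have $\#\mathrm{BIS}\le_{\mathrm{AP}}\mathrm{Tutte}(q,\gamma)$.*

### Previous work

Goldberg and Jerrum [5] proved the theorem for efficiently approximable $q$ and $\gamma$. Theirs is the only earlier proof I know. For $q=2$ there is a fully polynomial randomised approximation scheme, due to Jerrum and Sinclair [7]. Building on [5], Galanis, Štefankovič, Vigoda and Yang [4] proved hardness on bounded-degree bipartite graphs for integer $q\ge3$ at low temperature. The complexity of #BIS itself remains open; Liu and Yin [8] recently gave a subexponential approximation algorithm.

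### What is new

The contribution is a simpler proof. I keep the strategy of [5]: encode #BIS by hyperedges through a common vertex, and simulate a hyperedge by a large clique joined weakly to a set of terminals. The analysis of this gadget and the reductions around it are replaced as follows.

| Task | In [5] | Here |
|---|---|---|
| Produce a large component | The Bollobás–Grimmett–Janson theorem on the random-cluster phase transition [2] | A double count and the inequality $\ln y<y-1$ |
| Show that the terminals are all joined or all separate | Stochastic domination, a lemma on bicoloured blocks, random graph tail bounds, and a passage through several component sizes | One size threshold, Markov's inequality and union bounds |
| Tune the gadget | A dynamic program for its partition function | The oracle itself |
| Pass from #BIS to hyperedges | Reductions through maximum, weighted and semiregular independent set problems | One identity, using edges of weight $q-2$ |
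| Remove edge weights | A multi-scale series–parallel construction | Parallel paths of a single length |

The hypothesis that $q$ and $\gamma$ are efficiently approximable also disappears, for the simple reason that the oracle approximates them.

Three further ideas are borrowed, and each is reproved where it is used:

- The random colouring of components is from [2]. It was also used in [5] to obtain a subcritical random graph.
- The lower bound (6) is an instance of the rank-two bound of Bencs, Borbényi and Csikvári [1].
- Series and parallel composition are standard; see [6].

Throughout, constants and asymptotic notation depend only on $q$ and $\gamma$.

## 2. The gadget

Put
$$
y=\frac{q^2}{4(q-1)}=1+\frac{(q-2)^2}{4(q-1)}>1 .
$$
Since $0<\ln y<y-1$, we can fix a rational $\lambda$ with
$$
\frac{\ln y}{y-1}<\frac{\lambda}{q}<1. \tag{1}
$$

Let $n$ be a positive even integer, and put $N=n^{10}$ and $\xi=n^{-7}$. For $t\in[0,\lambda/N]$, the gadget $H(t)$ consists of:

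- a clique $K$ on $N$ vertices, whose edges have weight $t$;
- an independent set $T$ of $n$ *terminals*;
- an edge of weight $\xi$ from each terminal to each vertex of $K$.

For a set $A$ of gadget edges, let $\kappa_0(A)$ be the number of components of $(K\cup T,A)$ that contain no terminal. Define
$$
\mathrm{wt}(A)=q^{\kappa_0(A)}w_A,\qquad W=\sum_A \mathrm{wt}(A),\qquad P_t(A)=\frac{\mathrm{wt}(A)}{W}.
$$
Let $\pi=\pi(A)$ be the partition of $T$ induced by the components. Write $\bot$ for the partition into singletons and $\top$ for the partition with one block.

**Lemma 1.** *There is a constant $n_0$ such that, for all even $n\ge n_0$:*

1. *$P_t(\pi\notin\{\bot,\top\})\le 1/n$ for every $t\in[0,\lambda/N]$;*
2. *$P_0(\pi=\bot)\ge 1/2$ and $P_{\lambda/N}(\pi=\top)\ge 1/2$.*

**Proof.** The *root cluster* of $A$ is the union of all components that meet $T$. The *clusters* of $A$ are the root cluster and the remaining components. The definition of $\mathrm{wt}$ gives the following rule.

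> $(*)$ Adding a new edge $e$ to $A$ multiplies $\mathrm{wt}(A)$ by $w_e$ if both ends of $e$ lie in one cluster, and by $w_e/q$ otherwise.

Call $A$ *small* if every cluster contains at most $N/n$ vertices of $K$, and *large* otherwise. Subsets of small sets are small. The bounds in Steps 1 and 2 are uniform in $t\in[0,\lambda/N]$.

**Step 1: large sets join all the terminals.**

Suppose that $A$ is large and $\pi\ne\top$. A cluster is a union of at most $n$ components, so some component $C$ has $|C\cap K|>N/n^2$. Since $\pi\neq\top$, some terminal $x$ lies outside $C$. Then $C$ is still a component after $x$ is deleted, and $A$ contains no edge from $x$ to $C\cap K$.

Fix $x$ and condition on the states of all edges not incident with $x$. This determines at most $N$ candidates for $C$. For one candidate, let $F$ be the set of gadget edges from $x$ to $C\cap K$. By $(*)$, adding $j$ edges of $F$ multiplies the weight by at least $(\xi/q)^j$. So, whatever the states of the edges outside $F$, the conditional probability that $A\cap F=\emptyset$ is at most $(1+\xi/q)^{-|F|}$. Since $\xi N/n^2=n$, a union bound over $x$ and $C$ gives
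$$
P_t(A\text{ large},\ \pi\ne\top)\le nN\,(1+\xi/q)^{-N/n^2}=e^{-\Omega(n)}. \tag{2}
$$

**Step 2: small sets separate all the terminals.**

Draw $A$ from $P_t$ and colour the root cluster red. Colour each other cluster independently, red with probability $1/q$ and blue otherwise. Let $R$ be the set of red vertices of $K$.

The possible pairs $(A,R)$ are those in which no edge of $A$ joins $T\cup R$ to $K\setminus R$. For such a pair,
$$
\Pr(A,R)=\frac{(q-1)^{b}\,w_A}{W}, \tag{3}
$$
where $b$ is the number of components inside $K\setminus R$. Indeed, a component without terminals contributes the factor $q\cdot\frac1q=1$ if it is red, and $q(1-\frac1q)=q-1$ if it is blue.

Given $R$, the number $b$ does not depend on the edges inside $T\cup R$. These edges are therefore present independently, each with probability $w_e/(1+w_e)\le w_e$.

If $\pi\neq\bot$, then $A$ contains a path between two distinct terminals whose $k\ge1$ interior vertices lie in $K$. These vertices belong to the root cluster, so they lie in $R$. A union bound over such paths shows that, whenever $t|R|<1$,
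$$
\Pr(\pi\ne\bot\mid R)\le n^2\sum_{k\ge1}|R|^k\xi^2t^{k-1}
\le\frac{n^2\xi^2N}{1-t|R|}=\frac{n^{-2}}{1-t|R|}. \tag{4}
$$

Since $\lambda<q$, we can fix a constant $\rho$ with $1/q<\rho<1/\lambda$. If $A$ is small, then $\mathbb E(|R|\mid A)\le N/n+N/q$. By Markov's inequality, there is a constant $c_0>0$ such that $\Pr(|R|\le\rho N\mid A)\ge c_0$ for all small $A$, once $n$ is large enough. With (4), this gives
$$
P_t(A\text{ small},\ \pi\ne\bot)\le\frac{\Pr(|R|\le\rho N,\ \pi\ne\bot)}{c_0}
\le\frac{n^{-2}}{c_0(1-\lambda\rho)}. \tag{5}
$$

Adding (2) and (5) proves part 1 for large $n$. Taking $t=0$ in (4) gives $P_0(\pi=\bot)\ge1-n^{-2}\ge 1/2$.

**Step 3: at $t=\lambda/N$, small sets are rare.**

Let $W_j$ be the total weight of the small sets with exactly $j$ clique edges. Then
$$
W_0\le q^N(1+\xi)^{nN}\le q^Ne^{n^4}=q^Ne^{o(N)}.
$$
Every small set with $j+1$ clique edges arises in exactly $j+1$ ways by adding a clique edge to a small set. There are at most $N^2/2$ clique edges. For a small set, at most $N^2/(2n)$ of them have both ends in one cluster. By $(*)$,
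$$
(j+1)W_{j+1}\le D\,W_j,\qquad\text{where } D=t\Big(\frac{N^2}{2q}+\frac{N^2}{2n}\Big)=\frac{\lambda N}{2q}+o(N).
$$
Hence $W_j\le W_0D^j/j!$, and the total weight of the small sets is at most
$$
W_0e^D\le q^N\exp\Big(\frac{\lambda N}{2q}+o(N)\Big).
$$

To bound $W$ from below, sum (3) over the possible pairs in which $|R|=N/2$ and $A$ contains only clique edges. We have $q-1\ge1$, and $b$ is at least $N/2$ minus the number of edges of $A$ inside $K\setminus R$. With $M=\binom{N/2}{2}$, this yields
$$
W\ge\binom{N}{N/2}(1+t)^M\,(q-1)^{N/2}\Big(1+\frac{t}{q-1}\Big)^M. \tag{6}
$$
Now $\binom N{N/2}\ge 2^N/(N+1)$, $tM=\lambda N/8+O(1)$ and $t^2M=O(1)$. Therefore
$$
W\ge\big(4(q-1)\big)^{N/2}\exp\Big(\frac{\lambda qN}{8(q-1)}-o(N)\Big)
=q^N y^{-N/2}\exp\Big(\frac{\lambda yN}{2q}-o(N)\Big).
$$
Dividing the two bounds gives
$$
P_{\lambda/N}(A\text{ small})\le\exp\Big(-\frac N2\Big[\frac\lambda q(y-1)-\ln y\Big]+o(N)\Big).
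$$
The expression in square brackets is a positive constant by (1). Together with (2), this shows that $P_{\lambda/N}(\pi=\top)\to1$ as $n\to\infty$, which completes part 2. ∎

## 3. Using the oracle

We will request polynomially many estimates from the oracle. By repeating each call logarithmically many times and taking the median, we ensure that all of them are correct with probability at least $3/4$. From now on we assume that they are.

A single vertex has $Z=q$, and a single edge of weight $\gamma$ has $Z=q^2+q\gamma$. So the oracle supplies $q$ and $\gamma$ to any inverse-polynomial accuracy.

For every weighted graph and every edge $e$,
$$
0\le\frac{\partial\ln Z}{\partial w_e}\le1, \tag{7}
$$
because $\partial Z/\partial w_e=\sum_{A\not\ni e}q^{\kappa(A\cup\{e\})}w_A$ and $\kappa(A\cup\{e\})\le\kappa(A)$.

**Lemma 2 (other weights).** *Let $G$ be a graph in which each weight is either a rational in $[0,q]$ or equal to $q-2$. Using the oracle, we can compute an $\varepsilon$-estimate of $Z(G)$ in time polynomial in $1/\varepsilon$ and the size of $G$.*

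**Proof.** Consider a path of $\ell$ edges of weight $\gamma$, attached to the rest of a graph only at its ends. The full path joins its ends and has weight $\gamma^\ell$. Omitting $j\ge1$ edges breaks the path and leaves $j-1$ interior components. The broken states thus have total weight
$$
c=\sum_{j=1}^{\ell}\binom\ell j\gamma^{\ell-j}q^{j-1}=\frac{(q+\gamma)^\ell-\gamma^\ell}{q}.
$$
So, apart from a factor $c$ in $Z$, the path acts as a single edge of weight
$$
\beta=\frac{\gamma^\ell}{c}=\frac{q}{(1+q/\gamma)^\ell-1}.
$$
Consequently, apart from a factor $c^k$, a bundle of $k$ such paths in parallel acts as a single edge of weight $(1+\beta)^k-1$.

We may assume that $G$ has $m\ge1$ edges and that $\varepsilon<1$. Take $\ell$ to be a sufficiently large constant multiple of $\lceil\log_2(2m/\varepsilon)\rceil$. Then $\ell\ge2$, $(1+q)\beta\le\varepsilon/(2m)$ and $1/\beta\le\mathrm{poly}(m/\varepsilon)$.

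For each edge $e$, compute an integer $k_e\ge0$ within distance $1$ of $\ln(1+w_e)/\ln(1+\beta)$. Then $k_e=O(1/\beta)$ and
$$
\big|(1+\beta)^{k_e}-1-w_e\big|\le(1+w_e)\beta\le\frac{\varepsilon}{2m}.
$$
Replace each $e$ by $k_e$ parallel paths. The result is a simple graph $G'$ of polynomial size with all weights $\gamma$. By (7), the quantity $Z(G')/c^{\sum_e k_e}$ is within a factor $e^{\varepsilon/2}$ of $Z(G)$.

Obtain an $\varepsilon/4$-estimate of $Z(G')$ from the oracle, and divide by an $\varepsilon/4$-estimate of $c^{\sum_e k_e}$. Computing the latter, and computing the $k_e$, requires $q$ and $\gamma$ only to inverse-polynomial accuracy. ∎

**Lemma 3 (tuning).** *Given an even $n\ge n_0$, we can use the oracle to find, in time $\mathrm{poly}(n)$, a rational $t\in[0,\lambda/N]$ such that*
$$
P_t(\pi=\bot)\ge\frac12-\frac4n\qquad\text{and}\qquad P_t(\pi=\top)\ge\frac12-\frac4n. \tag{8}
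$$
*We can also compute a $\delta$-estimate of the corresponding $W$ in time $\mathrm{poly}(n,1/\delta)$.*

**Proof.** Fix a terminal $x$, and let $a(t)$ be the probability under $P_t$ that $\{x\}$ is a block of $\pi$. Form $H_1$ from $H(t)$ by identifying all the terminals, and form $H_2$ by identifying all the terminals except $x$. Keep parallel edges. Then
$$
Z(H_1)=qW,\qquad \frac{Z(H_2)}{Z(H_1)}=1+(q-1)a(t).
$$
By Lemma 2 we can therefore estimate $W$, and we can compute $a(t)$ with additive error at most $1/n$.

The ratio $Z(H_2)/Z(H_1)$ is at most $q$. By (7), its logarithmic derivative in $t$ has absolute value at most $N^2/2$. Hence $|a'(t)|\le \frac{q}{q-1}\cdot\frac{N^2}{2}\le N^2$.

Part 2 of Lemma 1 gives $a(0)\ge\frac12\ge a(\lambda/N)$. So one of the $O(nN)$ multiples of $1/(nN^2)$ in $[0,\lambda/N]$ satisfies $|a(t)-\frac12|\le1/n$. Estimate $a$ at all these points, and choose the point whose estimate is closest to $\frac12$. It satisfies $|a(t)-\frac12|\le3/n$.

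Finally, part 1 of Lemma 1 gives $P_t(\pi=\bot)\ge a(t)-1/n$ and $P_t(\pi=\top)\ge1-a(t)-1/n$. This proves (8). ∎

## 4. Proof of the theorem

Let $B$ be a bipartite graph with sides $U$ and $V$, and let $\varepsilon\in(0,1)$. Write $\Gamma(S)\subseteq U$ for the neighbourhood of $S\subseteq V$. Classifying independent sets by their intersection with $V$ gives
$$
i(B)=\sum_{S\subseteq V}2^{|U\setminus\Gamma(S)|}.
$$

**Construction.** Let $n$ be the least even integer with
$$
n\ge\max\{n_0,\ |U|+1,\ 32(|V|+1)/\varepsilon\},
$$
and choose $t$ by Lemma 3. Build a weighted graph $G$ as follows.

1. Start with $U$ and a new vertex $s$. Join each $u\in U$ to $s$ by an edge of weight $q-2$.
2. For each $v\in V$, take a fresh copy of $H(t)$ and any surjection $\varphi_v:T\to\Gamma(\{v\})\cup\{s\}$. Identify each terminal $x$ of the copy with $\varphi_v(x)$, keeping parallel edges.

**The partition function of $G$.** An edge set of $G$ is specified by the set $F\subseteq U$ of vertices whose edge to $s$ is used, and by an edge set $A_v$ in each gadget. Put $\pi_v=\pi(A_v)$ and $\boldsymbol\pi=(\pi_v)_{v\in V}$.

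Exactly $\sum_v\kappa_0(A_v)$ components avoid $U\cup\{s\}$. The other components correspond to the classes of the equivalence relation on $U\cup\{s\}$ generated by

- $u\sim s$ for $u\in F$, and
- $\varphi_v(x)\sim\varphi_v(x')$ whenever $x$ and $x'$ lie in one block of $\pi_v$.

Let $r(\boldsymbol\pi,F)$ be the number of these classes. Then
$$
Z(G)=W^{|V|}\,\mathbb E f(\boldsymbol\pi),\qquad\text{where } f(\boldsymbol\pi)=\sum_{F\subseteq U}(q-2)^{|F|}q^{r(\boldsymbol\pi,F)}, \tag{9}
$$
and the $\pi_v$ are independent, each distributed as $\pi$ under $P_t$. The function $f$ is positive, and refining any $\pi_v$ cannot decrease it.

For $S\subseteq V$, let $\boldsymbol\pi^S$ have $\pi_v=\top$ for $v\in S$ and $\pi_v=\bot$ for $v\notin S$. Then $r(\boldsymbol\pi^S,F)=1+|U\setminus(\Gamma(S)\cup F)|$, so the sum over $F$ factorises. A vertex of $\Gamma(S)$ contributes $1+(q-2)=q-1$, and every other vertex of $U$ contributes $q+(q-2)=2(q-1)$. Thus $f(\boldsymbol\pi^S)=q(q-1)^{|U|}2^{|U\setminus\Gamma(S)|}$, and
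$$
\sum_{S\subseteq V}f(\boldsymbol\pi^S)=q(q-1)^{|U|}\,i(B). \tag{10}
$$

**The error.** We claim that
$$
\Big(\frac12-\frac4n\Big)^{|V|}\sum_Sf(\boldsymbol\pi^S)\ \le\ \mathbb Ef(\boldsymbol\pi)\ \le\ \Big(\frac12+\frac4n\Big)^{|V|}\sum_Sf(\boldsymbol\pi^S). \tag{11}
$$
For the lower bound, keep only the outcomes $\boldsymbol\pi^S$ and apply (8). For the upper bound, replace every $\pi_v\ne\top$ by $\bot$, which cannot decrease $f$. By (8), each of the events $\pi_v=\top$ and $\pi_v\ne\top$ has probability at most $\frac12+\frac4n$. This proves (11).

Combining (9), (10) and (11), we obtain
$$
\Big(1-\frac8n\Big)^{|V|}i(B)\ \le\ \frac{2^{|V|}\,Z(G)}{q\,(q-1)^{|U|}\,W^{|V|}}\ \le\ \Big(1+\frac8n\Big)^{|V|}i(B).
$$
Since $1-8/n\ge e^{-16/n}$ and $16|V|/n\le\varepsilon/2$, the middle expression is within a factor $e^{\varepsilon/2}$ of $i(B)$.

Put $\delta=\varepsilon/(2(|U|+|V|+2))$. By Section 3, we can compute $\delta$-estimates of $Z(G)$, $W$, $q$ and $q-1$. Substituting them into the middle expression gives an $\varepsilon$-estimate of $i(B)$. The graph sizes, the inverse accuracies and the running time are all polynomial in $|B|$ and $1/\varepsilon$, so this is an AP-reduction. ∎

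## References

1. F. Bencs, M. Borbényi and P. Csikvári. Random cluster model on regular graphs. arXiv:2205.06565, 2022.
2. B. Bollobás, G. Grimmett and S. Janson. The random-cluster model on the complete graph. *Probab. Theory Related Fields* 104 (1996), 283–317.
3. M. Dyer, L. A. Goldberg, C. Greenhill and M. Jerrum. The relative complexity of approximate counting problems. *Algorithmica* 38 (2004), 471–500.
4. A. Galanis, D. Štefankovič, E. Vigoda and L. Yang. Ferromagnetic Potts model: refined #BIS-hardness and related results. *SIAM J. Comput.* 45(6), 2016. arXiv:1311.4839.
5. L. A. Goldberg and M. Jerrum. Approximating the partition function of the ferromagnetic Potts model. *J. ACM* 59(5), 2012. arXiv:1002.0986.
6. F. Jaeger, D. L. Vertigan and D. J. A. Welsh. On the computational complexity of the Jones and Tutte polynomials. *Math. Proc. Cambridge Philos. Soc.* 108 (1990), 35–53.
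7. M. Jerrum and A. Sinclair. Polynomial-time approximation algorithms for the Ising model. *SIAM J. Comput.* 22 (1993), 1087–1116.
8. J. Liu and Y. Yin. Approximating #BIS in $\exp(\widetilde O(n^{1/3}))$ time. arXiv:2611.06657, 2026.
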